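\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\vp}{\varphi}

\begin{document}

\title[A criterion for inversion in weighted convolution algebras]
{A combinatorial criterion for inversion in weighted convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an arbitrary discrete group, let $\om$ be an arbitrary weight on $G$, and suppose that $\ell^p(G,\om)$ is a subalgebra of $\ell^1(G)$. We prove that, unless $p$ is the largest exponent with this property, $\ell^p(G,\om)$ is inverse-closed in $C^*_r(G)$ if and only if every $a\in\ell^1(G,\om)$ with $0\le a\le1/2$ has a supermultiplicative majorant in $\ell^1(G,\om)$. Inversion is norm-controlled if and only if the norm of this majorant is. At the largest exponent both conditions remain necessary. Below it, both properties are therefore independent of $p$, and they pass to convolution-dominated operator matrices. For the Beurling algebra $\ell^1(G,\om)$ we also give a growth condition on product sets which is sufficient for norm-controlled inversion, and is necessary whenever the control is $O(\exp N^c)$ with $c<1/2$.
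\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

By Wiener's lemma, $\ell^1(\mathbb Z)$ is inverse-closed in $C(\mathbb T)$. Nikolski \cite{Nikolski} asked when a statement of this kind comes with an estimate. In the terminology of Gr\"ochenig and Klotz \cite{GK}, an inverse-closed subalgebra $\mathcal A$ of $\mathcal B$ {\it admits norm-controlled inversion} if $\|f^{-1}\|_{\mathcal A}$ stays bounded whenever $\|f\|_{\mathcal A}$ and $\|f^{-1}\|_{\mathcal B}$ do. This fails for $\ell^1(\mathbb Z)$ (see \cite{Nikolski}, and \cite{Ohrysko} for the exact threshold), but it holds for many weighted algebras $\ell^p(\mathbb Z,\om)$ \cite{ENZ}. One is thus led to ask for which groups $G$ and weights $\om$ the algebra $\ell^p(G,\om)$ is inverse-closed in $C^*_r(G)$, and for which of them inversion is norm-controlled.

Two cases of the first question have been settled for $p=1$. If $G$ is finitely generated of polynomial growth, the answer is the Gelfand--Raikov--Shilov condition $\om(x^n)^{1/n}\to1$, by the work of Losert \cite{Losert} and of Fendler, Gr\"ochenig and Leinert \cite{FGL}; see also \cite{FGLLM}. If $\om=1$, then $G$ must be amenable \cite{SW}, and Omland \cite{Omland} recently showed that the answer is FC-hypercentrality. Jaur\'e \cite{Jaure} proved that such groups satisfy Wiener's lemma with operator coefficients as well.

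On the second question, Samei and Shepelska \cite[Theorem 4.1]{SS} obtained norm control for $1\le p<\infty$ under the assumption that
\begin{equation}\label{SS}
\frac{\om(xy)}{\om(x)\om(y)}\le u(x)+u(y),\qquad \sum_{x\in G}u(x)^s\om(x)^r<\infty .
\end{equation}
Here $u$ is bounded, $\om u$ is bounded away from zero, $r>0$, and $s$ is smaller than the exponent conjugate to $p$. Further sufficient conditions can be found in \cite{Flores} and \cite{CW}, and for $p<1$ in \cite{DS}.

In this paper we give necessary and sufficient conditions which are valid for all discrete groups and all weights. Call $p\in(0,\infty)$ {\it admissible} if $\ell^p(G,\om)$ is a subalgebra of $\ell^1(G)$, and {\it subcritical} if, in addition, some larger exponent is admissible. At most one admissible exponent fails to be subcritical. Every $p<1$ is subcritical, and so is every $p\ge1$ for which \eqref{SS} holds. For $a:G\to[0,1]$, let
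$$
\widehat a(x)=\sup\{a(x_1)\cdots a(x_n):\ n\ge1,\ x_1\cdots x_n=x\}.
$$
This is the least majorant of $a$ satisfying $\widehat a(xy)\ge\widehat a(x)\widehat a(y)$. Consider the following conditions.
\begin{itemize}
\item[(M)] If $a\in\ell^1(G,\om)$ and $0\le a\le 1/2$, then $\widehat a\in\ell^1(G,\om)$.
\item[(UM)] $\sup\{\|\widehat a\|_{1,\om}:\ 0\le a\le1/2,\ \|a\|_{1,\om}\le N\}<\infty$ for every $N$.
\end{itemize}
They involve neither operator norms nor cancellation. Our main result, Theorem~\ref{main}, states that {\it for subcritical $p$, the algebra $\ell^p(G,\om)$ is inverse-closed in $C^*_r(G)$ if and only if {\rm(M)} holds, and admits norm-controlled inversion if and only if {\rm(UM)} holds. Necessity holds for every admissible $p$.} One consequence is a weighted counterpart of Jaur\'e's theorem (Corollary~\ref{matrices}).

We do not prove that (M) or (UM) is sufficient at the largest admissible exponent. That exponent equals $1$ for slowly growing weights, so we treat $\ell^1(G,\om)$ separately. Theorem~\ref{beurling} gives a condition on product sets which implies norm-controlled inversion in $\ell^1(G,\om)$. The same condition is necessary as soon as the controlling function is $O(\exp N^c)$ for some $c<1/2$, and hence for every estimate of the kind obtained in \cite{GK} and \cite{SS}.

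Several of our tools are classical. The reduction to spectral radii is due to Hulanicki \cite{Hulanicki}; for uniform spectral radii see \cite{Olofsson}. Applying a differential-type inequality to high powers is the argument of Brandenburg \cite{Brandenburg}, also used in \cite{GK,SS}. For necessity we combine the small norm of a random bilinear form, which goes back to Littlewood, with the lower bound for Mahler measure by a vertex coefficient \cite{Smyth}. The latter limits cancellation in convolution powers, much as Herman's subharmonicity argument \cite{Herman} does for matrix products. It takes the place of the free products of elements used in \cite{Jenkins}.

The plan of the paper is as follows. Section~\ref{S:Radii} translates all the conditions into statements about spectral radii. Section~\ref{S:Random} contains the random construction, and the main theorem is proved in Section~\ref{S:Main}. Section~\ref{S:Beurling} concerns $\ell^1(G,\om)$. In Section~\ref{S:Examples} we apply the criteria to concrete groups and weights. The Appendix shows that (M) is strictly stronger than the vanishing of entropy and drift that it implies.

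\section{Spectral radii and max-times convolution}\label{S:Radii}

Throughout, $G$ is a discrete group and $\om:G\to[1,\infty)$ is a weight, that is, $\om(e)=1$, $\om(x^{-1})=\om(x)$ and $\om(xy)\le\om(x)\om(y)$. We write $\|f\|_{p,\om}=\|f\om\|_p$, and $\|f\|_*$ for the norm of $C^*_r(G)$, so that $\|f\|_\infty\le\|f\|_*\le\|f\|_1$. If $p$ is admissible, there is $D\ge1$ with
\begin{equation}\label{D}
\|f\|_1\le D\|f\|_{p,\om},\qquad \|f*g\|_{p,\om}\le D\|f\|_{p,\om}\|g\|_{p,\om}.
\end{equation}
For $p\le1$ one can take $D=1$. For $p>1$ this follows from the closed graph theorem and the uniform boundedness principle.

The {\it max-times convolution} of nonnegative functions is
$$
(a\odot b)(x)=\sup_{y\in G}a(y)b(y^{-1}x).
$$
It is associative, $(a\odot b)^s=a^s\odot b^s$ for $s>0$, and $\widehat a=\sup_na^{\odot n}$. Both $\|\cdot\|_\infty$ and $\|\cdot\|_{p,\om}$, for every $p>0$, are submultiplicative with respect to $\odot$.

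The norm of a set will mean the supremum of the norms of its elements. For a nonempty bounded set $K\subset\ell^p(G,\om)$ put
$$
r_{p,\om}(K)=\lim_{n\to\infty}\Big(\sup_{f\in K}\|f^{*n}\|_{p,\om}\Big)^{1/n},\qquad
\rho_{p,\om}(K)=\lim_{n\to\infty}\Big(\sup_{a\in K}\|a^{\odot n}\|_{p,\om}\Big)^{1/n}.
$$
In the first definition $p$ is admissible, and in the second $K$ consists of nonnegative functions. The limits exist by Fekete's lemma. If the powers are replaced by arbitrary products of $n$ elements of $K$, we obtain the joint spectral radii $\bar r_{p,\om}(K)$ and $\bar\rho_{p,\om}(K)$.

\begin{lem}\label{resolvent}
Let $p$ be admissible, $f\in\ell^p(G,\om)$, $R>1$ and $R\|f\|_*<1$. If $\|(\delta_e-\lambda f)^{-1}\|_{p,\om}\le B$ whenever $|\lambda|=R$, then
$$
\|f^{*n}\|_{p,\om}^p\le\frac{R+1}{R-1}\,B^p,\qquad n\ge1.
$$
\end{lem}

\begin{proof}
The function $\phi_x(\lambda)=(\delta_e-\lambda f)^{-1}(x)=\sum_nf^{*n}(x)\lambda^n$ is holomorphic near the disc $|\lambda|\le R$. By Cauchy's estimate and the subharmonicity of $|\phi_x|^p$,
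$$
|f^{*n}(x)|^p\le\max_{|\lambda|=1}|\phi_x(\lambda)|^p\le\frac{R+1}{R-1}\int_0^1|\phi_x(Re^{2\pi it})|^p\,dt .
$$
Multiply by $\om(x)^p$ and sum over $x$.
\end{proof}

\begin{prop}\label{radius}
Let $p$ be admissible, and consider the inequality
\begin{equation}\label{r}
r_{p,\om}(K)\le\|K\|_* .
\end{equation}
$(i)$ If $\ell^p(G,\om)$ is inverse-closed in $C^*_r(G)$, then \eqref{r} holds for all compact $K$. Conversely, \eqref{r} for singletons implies inverse-closedness.\\
$(ii)$ $\ell^p(G,\om)$ admits norm-controlled inversion in $C^*_r(G)$ if and only if \eqref{r} holds for all bounded $K$.
\end{prop}

\begin{proof}
Let $\|K\|_*<1$ and choose $R>1$ with $R\|K\|_*<1$. The elements $(\delta_e-\lambda f)^{-1}$, where $f\in K$ and $|\lambda|=R$, form a bounded subset of $\ell^p(G,\om)$. In (i) this follows from compactness and the continuity of inversion, and in (ii) from norm control. Lemma~\ref{resolvent} gives $r_{p,\om}(K)\le1$, and \eqref{r} follows by scaling.

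For the converses, let $\|f\|_{p,\om}\le N$ and $\|f^{-1}\|_*\le N$. Then $N^{-1}\le\|f\|_*\le DN$. The element $c=\delta_e-\|f\|_*^{-2}f^**f$ lies in a bounded subset of $\ell^p(G,\om)$ depending only on $N$, and $\|c\|_*\le1-(DN^2)^{-2}$. By \eqref{r}, the series
$$
f^{-1}=\|f\|_*^{-2}\sum_{n\ge0}c^{*n}*f^*
$$
converges geometrically in $\ell^p(G,\om)$. In case (ii) the convergence is uniform in $f$.
\end{proof}

\begin{lem}\label{power}
Let $C>0$ and $0<\eta\le1$. Suppose that
$$
r_{p,\om}(K)\le C\|K\|_*^{\eta}\|K\|_{p,\om}^{1-\eta}
$$
for all singletons, or for all bounded sets. Then \eqref{r} holds for the same sets. This remains true with $\rho_{p,\om}$ and $\|\cdot\|_\infty$ in place of $r_{p,\om}$ and $\|\cdot\|_*$.
\end{lem}

\begin{proof}
Let $K_m=\{f^{*m}:f\in K\}$. Then $r_{p,\om}(K)^m=r_{p,\om}(K_m)\le C\|K\|_*^{m\eta}\|K_m\|_{p,\om}^{1-\eta}$. Taking $m$-th roots and letting $m\to\infty$ gives $r_{p,\om}(K)\le\|K\|_*^\eta\, r_{p,\om}(K)^{1-\eta}$. The proof for $\odot$ is identical.
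\end{proof}

The max-times analogue of \eqref{r} depends neither on the exponent nor on the power of the weight.

\begin{lem}\label{M}
Let $p,s>0$. Condition {\rm(M)}, respectively {\rm(UM)}, holds for $\om$ if and only if
\begin{equation}\label{rho}
\rho_{p,\om^s}(K)\le\|K\|_\infty
\end{equation}
for all singletons, respectively all bounded sets, of nonnegative functions in $\ell^p(G,\om^s)$.
\end{lem}

\begin{proof}
First let $p=s=1$. Since $\widehat a\le\sum_na^{\odot n}$, inequality \eqref{rho} implies (M), respectively (UM). Conversely, since $a^{\odot n}\le\widehat a$, these conditions give $\rho_{1,\om}(K)\le2\|K\|_\infty$ after scaling, and Lemma~\ref{power} applies.

The substitution $a\mapsto a^p$ replaces the pair $(p,\om^s)$ by $(1,\om^{ps})$. It remains to pass from $(1,\om)$ to $(1,\om^t)$ for $t>0$, since the way back is the same statement for $\om^t$ and $1/t$. Given $a\ge0$ in $\ell^1(G,\om^t)$, put $b=a\om^{t-1}$ and $c=a\om^t$. Then $\|b\|_{1,\om}=\|c\|_1=\|a\|_{1,\om^t}$.

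If $t>1$, then $b=a^{1/t}c^{1-1/t}$, and the submultiplicativity of $\om^{t-1}$ gives
$$
\|a^{\odot n}\|_{1,\om^t}\le\|b^{\odot n}\|_{1,\om},\qquad \|b\|_\infty\le\|a\|_\infty^{1/t}\|a\|_{1,\om^t}^{1-1/t}.
$$
If $t<1$, then $a=b^tc^{1-t}$, and H\"older's inequality gives
$$
\|a^{\odot n}\|_{1,\om^t}\le\|b^{\odot n}\|_{1,\om}^t\|a\|_{1,\om^t}^{(1-t)n},\qquad\|b\|_\infty\le\|a\|_\infty .
$$
In both cases we apply \eqref{rho} for $(1,\om)$ to the functions $b$. This yields $\rho_{1,\om^t}(K)\le\|K\|_\infty^\eta\|K\|_{1,\om^t}^{1-\eta}$ with $\eta=\min\{t,1/t\}$, and Lemma~\ref{power} finishes the proof.
\end{proof}

Taking $a=1_U$ with $U$ finite, we see that (M) forces $\sum_{x\in U^n}\om(x)$ to grow subexponentially. Thus it includes both the Gelfand--Raikov--Shilov condition and subexponential growth of all finitely generated subgroups.

\section{Convolution products with random phases}\label{S:Random}

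Let $a,b\ge0$ be finitely supported, and let $z_{x,y}$ be independent random variables, uniformly distributed on the unit circle. Define
\begin{equation}\label{f}
f_{a,b}=\sum_{x,y}z_{x,y}\,a(x)b(y)\,\delta_{xy}.
\end{equation}
Clearly $|f_{a,b}|\le a*b$. We show that $f_{a,b}$ has small operator norm, while products of such functions are at least as large as the corresponding max-times products.

\begin{lem}\label{small}
If $\|a\|_\infty,\|b\|_\infty\le\sigma$ and $\|a\|_1,\|b\|_1\le N$, then $\E\|f_{a,b}\|_*^4\le2\sigma N^7$.
\end{lem}

\begin{proof}
Let $Z$ be the matrix with entries $Z_{x,y}=z_{x,y}\sqrt{a(x)b(y)}$. For a unitary representation $\pi$ and unit vectors $\xi,\zeta$,
\begin{align*}
|\langle\pi(f_{a,b})\xi,\zeta\rangle|&=\Big|\sum_{x,y}Z_{x,y}\big\langle\sqrt{b(y)}\,\pi(y)\xi,\sqrt{a(x)}\,\pi(x^{-1})\zeta\big\rangle\Big|\\
&\le\|Z\|\,\|a\|_1^{1/2}\|b\|_1^{1/2}\le N\|Z\|.
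\end{align*}
The expectation of $z_{x,y}\overline{z_{x',y}}z_{x',y'}\overline{z_{x,y'}}$ vanishes unless $x=x'$ or $y=y'$. Therefore
\[
\E\|Z\|^4\le\E\operatorname{tr}(ZZ^*ZZ^*)\le\|a\|_2^2\|b\|_1^2+\|a\|_1^2\|b\|_2^2\le2\sigma N^3.\qedhere
\]
\end{proof}

\begin{lem}\label{mahler}
Let $P(\zeta)=\sum_{\alpha\in S}c_\alpha\zeta^\alpha$ be a nonzero polynomial in $d$ variables, where all $c_\alpha$ are nonzero integers. Let $w_1,\dots,w_d>0$, and let $z_1,\dots,z_d$ be independent and uniform on the unit circle. Then
$$
\E\log|P(w_1z_1,\dots,w_dz_d)|\ge\max_{\alpha\in S}\log w^\alpha .
$$
\end{lem}

\begin{proof}
The linear function $\alpha\mapsto\log w^\alpha$ attains its maximum over $S$ at a vertex $\alpha$ of the convex hull of $S$. Choose $k\in\mathbb Z^d$ with $k\cdot\beta>k\cdot\alpha$ for all other $\beta\in S$. For fixed $z$, the function $t^{-k\cdot\alpha}P(t^{k_1}w_1z_1,\dots,t^{k_d}w_dz_d)$ is a polynomial in $t$ with constant term $c_\alpha w^\alpha z^\alpha$. By Jensen's formula, the mean of the logarithm of its modulus over $|t|=1$ is at least $\log w^\alpha$. Now take expectations, and note that $(t^{k_i}z_i)_i$ has the same law as $z$ when $|t|=1$.
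\end{proof}

\begin{prop}\label{transfer}
Let $p$ be admissible, let $\sigma,N>0$, and let $K$ be a bounded set of nonnegative functions in $\ell^p(G,\om)$ with $\|K\|_\infty\le\sigma$ and $\|K\|_1\le N$. Put $\kappa=\sigma^{1/4}N^{7/4}$ and
$$
L=\{g:\ \|g\|_*\le1\text{ and }|g|\le\kappa^{-1}a*b\text{ for some }a,b\in K\}.
$$
Then for all $a,a_1,\dots,a_{2n}\in K$,
\begin{align}
\|a^{\odot2n}\|_{p,\om}&\le(2\kappa)^n\sup_{g\in L}\|g^{*n}\|_{p,\om},\label{T1}\\
\|a_1\odot\dots\odot a_{2n}\|_{p,\om}&\le(2\kappa)^n\sup_{g_1,\dots,g_n\in L}\|g_1*\dots*g_n\|_{p,\om}.\label{T2}
\end{align}
\end{prop}

\begin{proof}
In \eqref{T1} write $a_i=a$ for all $i$. By monotone convergence we may replace the $a_i$ by their restrictions to a finite set, leaving $L$ unchanged. We may also assume that $m=a_1\odot\dots\odot a_{2n}$ is nonzero. Let $f_i=f_{a_{2i-1},a_{2i}}$ be as in \eqref{f}. For \eqref{T1} we use the same phases in all the $f_i$, and for \eqref{T2} we use independent ones. Put $F=f_1*\dots*f_n$.

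Attach a variable to each phase that occurs in these functions. Its value is the phase multiplied by the corresponding positive number $a_{2i-1}(x)a_{2i}(y)$. If $m(v)>0$, then $F(v)$ is a sum of monomials in these variables, one for each factorization $v=v_1\cdots v_{2n}$ with all $a_j(v_j)>0$. Hence it is a polynomial with positive integer coefficients, and the largest modulus of its monomials is $m(v)$. Lemma~\ref{mahler} gives
$$
\E\log|F(v)|\ge\log m(v).
$$
The numbers $q_v=(m(v)\om(v))^p/\|m\|_{p,\om}^p$ sum to $1$. By the concavity of the logarithm,
$$
\log\|F\|_{p,\om}\ge\log\|m\|_{p,\om}+\sum_{m(v)>0}q_v\log\frac{|F(v)|}{m(v)}.
$$
Thus $\E\log\|F\|_{p,\om}\ge\log\|m\|_{p,\om}$.

On the other hand, let $t_i=\max\{\kappa,\|f_i\|_*\}$. Then $f_i/t_i\in L$. Lemma~\ref{small} gives $\E t_i^4\le3\kappa^4$, so $\E\log t_i\le\log(2\kappa)$. Since $F=t_1\cdots t_n\,(f_1/t_1)*\dots*(f_n/t_n)$, both inequalities follow.
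\end{proof}

\section{Inversion of $\ell^p(G,\om)$ in $C^*_r(G)$}\label{S:Main}

We now need an estimate in the opposite direction. For subcritical exponents, the following lemma plays the role that the modified differential norm plays in \cite{SS}.

\begin{lem}\label{holder}
Let $p$ be subcritical and $0<p_0<\min\{1,p\}$. There are $C\ge1$ and $0<\eta<1$ with the following property. If $a\ge0$, $\|a\|_{p,\om}\le1$ and $b=(a\om)^{p/p_0}/\om$, then $b\le a$, $\|b\|_{p_0,\om}\le1$ and
$$
\|a^{*n}\|_{p,\om}\le C^n\|b^{\odot n}\|_{p_0,\om}^{\eta},\qquad n\ge1.
$$
\end{lem}

\begin{proof}
The first two assertions follow from $\|a\om\|_p\le1$. In the sum defining $b^{*n}(x)$, each term $w$ satisfies $w\le b^{\odot n}(x)^{1-p_0}w^{p_0}$. Hence
$$
(b^{*n}\om)^{p_0}\le\big((b^{\odot n}\om)^{p_0}\big)^{1-p_0}\big((b^{p_0})^{*n}\om^{p_0}\big)^{p_0}.
$$
Since $\|(b^{p_0})^{*n}\|_{1,\om^{p_0}}\le1$, H\"older's inequality gives
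\begin{equation}\label{H}
\|b^{*n}\|_{p_0,\om}\le\|b^{\odot n}\|_{p_0,\om}^{1-p_0}.
\end{equation}

Choose an admissible $p_1>p$, let $C$ be its constant in \eqref{D}, and define $\theta\in(0,1)$ by $1/p=(1-\theta)/p_0+\theta/p_1$. Put $c=(a\om)^{p/p_1}/\om$. Then $\|c\|_{p_1,\om}\le1$ and $a=b^{1-\theta}c^\theta$. Two more applications of H\"older's inequality give $a^{*n}\le(b^{*n})^{1-\theta}(c^{*n})^\theta$ and
$$
\|a^{*n}\|_{p,\om}\le\|b^{*n}\|_{p_0,\om}^{1-\theta}\|c^{*n}\|_{p_1,\om}^\theta\le C^n\|b^{*n}\|_{p_0,\om}^{1-\theta}.
$$
By \eqref{H}, we can take $\eta=(1-\theta)(1-p_0)$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a discrete group, let $\om$ be a weight on $G$, and let $p$ be admissible.\\
$(i)$ If $\ell^p(G,\om)$ is inverse-closed in $C^*_r(G)$, then {\rm(M)} holds. If it admits norm-controlled inversion, then {\rm(UM)} holds.\\
$(ii)$ If $p$ is subcritical, then both converses are true.
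\end{thm}

\begin{proof}
In the statements about (M) we let $K$ range over singletons, and in those about (UM) over bounded sets. We may assume $K\ne\{0\}$.

(i) Let $K$ consist of nonnegative functions, and apply Proposition~\ref{transfer} with $\sigma=\|K\|_\infty$ and $N=D\|K\|_{p,\om}$. The set $L$ is bounded in $\ell^p(G,\om)$. If $K$ is a singleton, then $L$ is closed and dominated by a single element of $\ell^p(G,\om)$, so it is compact. In either case Proposition~\ref{radius} gives $r_{p,\om}(L)\le1$. By \eqref{T1},
$$
\rho_{p,\om}(K)\le\sqrt{2\kappa}=\sqrt2\,\|K\|_\infty^{1/8}\big(D\|K\|_{p,\om}\big)^{7/8}.
$$
The claim follows from Lemmas~\ref{power} and~\ref{M}.

(ii) Let $K\subset\ell^p(G,\om)$ with $\|K\|_{p,\om}=1$, and apply Lemma~\ref{holder} to $a=|f|$ for $f\in K$. The resulting functions $b$ form a bounded set $K'\subset\ell^{p_0}(G,\om)$ with $\|K'\|_\infty\le\|K\|_*$. By Lemma~\ref{M},
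$$
r_{p,\om}(K)\le C\rho_{p_0,\om}(K')^\eta\le C\|K\|_*^\eta .
$$
By scaling, $r_{p,\om}(K)\le C\|K\|_*^\eta\|K\|_{p,\om}^{1-\eta}$ in general. Now apply Lemma~\ref{power} and Proposition~\ref{radius}.
\end{proof}

\begin{rem}\label{scope}
Suppose that $u$ satisfies the first inequality in \eqref{SS} and that $\om u$ is bounded away from zero. By \cite[Theorem 3.1]{SS}, an exponent $p_1\geq1$ is admissible whenever $u\in\ell^{q_1}(G)$ for its conjugate $q_1$. Under \eqref{SS} this holds for some $p_1>p$. So all the algebras of \cite[Theorem 4.1]{SS}, including those with $p=1$, are subcritical.
\end{rem}

The proof of (ii) uses only the moduli of the coefficients, and so it extends to matrices. Let $\Hi$ be a Hilbert space. For a bounded operator $T$ on $\ell^2(G,\Hi)$ with entries $T(x,y)\in B(\Hi)$, put $k_T(x)=\sup_y\|T(xy,y)\|$. The {\it convolution-dominated} operators, that is, those with $k_T\in\ell^p(G,\om)$, form a complete $*$-algebra $\mathcal C^p(G,\om)$ with (quasi-)norm $\|k_T\|_{p,\om}$ whenever $p$ is admissible.

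\begin{cor}\label{matrices}
Suppose that $\ell^{p'}(G,\om)$ is inverse-closed in $C^*_r(G)$ for one admissible $p'$. Then $\mathcal C^p(G,\om^s)$ is inverse-closed in $B(\ell^2(G,\Hi))$ for every $s>0$ and every $p$ that is subcritical for $\om^s$. The same implication holds for norm-controlled inversion.
\end{cor}

\begin{proof}
By Theorem~\ref{main}(i) and Lemma~\ref{M}, the weight $\om^s$ satisfies (M), respectively (UM). We have
$$
k_{ST}\le k_S*k_T,\qquad k_{T^*}(x)=k_T(x^{-1}),\qquad\|k_T\|_\infty\le\|T\|\le\|k_T\|_1.
$$
Hence the proof of Theorem~\ref{main}(ii), with Lemma~\ref{power} and the Neumann series of Proposition~\ref{radius}, applies with $k_T$ in place of $|f|$.
\end{proof}

\section{Norm-controlled inversion in Beurling algebras}\label{S:Beurling}

In this section $p=1$, and we do not assume that this exponent is subcritical. Write $B_t=\{x\in G:\om(x)\le t\}$ and consider the following condition.
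\begin{itemize}
\item[(P)] For all $t\ge1$ and $\eps>0$ there is $C$ such that, for all $n$ and all $x_1,\dots,x_n\in G$,
$$
\sum_{y\in B_tx_1B_tx_2\cdots B_tx_n}\om(y)\le Ce^{\eps n}\prod_{i=1}^n\max\Big\{1,\frac{\om(x_i)}t\Big\}.
$$
\end{itemize}
We measure the control at a fixed condition number by
$$
h(N)=\sup\{\|(\delta_e-f)^{-1}\|_{1,\om}:\ \|f\|_{1,\om}\le N,\ \|f\|_*\le1/2\}.
$$
For comparison, the estimate \cite[Proposition 2.2]{SS} coming from a modified differential norm gives $h(N)\le\exp((\log N)^C)$ for large $N$.

\begin{thm}\label{beurling}
Let $G$ be a discrete group and let $\om$ be a weight on $G$.\\
$(i)$ Condition {\rm(P)} holds if and only if $\bar r_{1,\om}(K)\le\|K\|_*$ for every bounded $K\subset\ell^1(G,\om)$. In this case $\ell^1(G,\om)$ admits norm-controlled inversion in $C^*_r(G)$.\\
$(ii)$ If $h(N)=O(\exp N^c)$ for some $0<c<1/2$, then {\rm(P)} holds.
\end{thm}

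\begin{proof}
Assume (P). Let $K$ be bounded with $\|K\|_*\le1$, let $\eps>0$, and put $t=\max\{1,\|K\|_{1,\om}/\eps\}$. Every $f\in K$ splits as
$$
f=f1_{B_t}+\sum_{x\notin B_t}f(x)\delta_x,\qquad\sum_{x\notin B_t}|f(x)|\frac{\om(x)}t\le\eps,\qquad\|f1_{B_t}\|_*\le1+\eps .
$$
We expand a product $f_1*\dots*f_n$ of elements of $K$ accordingly; a similar expansion appears in \cite[Proposition 5.1]{Jaure}. Each term is indexed by a set $J\subset\{1,\dots,n\}$ and points $x_i\notin B_t$ for $i\in J$. It equals $\prod_{i\in J}f_i(x_i)$ times a function of operator norm, and hence of supremum norm, at most $(1+\eps)^{n-|J|}$. This function is supported in $B_tx_1\cdots B_tx_n$, where $x_i=e$ for $i\notin J$. Applying (P) and summing over all terms, we get
$$
\|f_1*\dots*f_n\|_{1,\om}\le Ce^{\eps n}\sum_J(1+\eps)^{n-|J|}\eps^{|J|}=Ce^{\eps n}(1+2\eps)^n.
$$
So $r_{1,\om}(K)\le\bar r_{1,\om}(K)\le1$. Scaling gives the inequality in (i), and Proposition~\ref{radius} gives norm control.

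For the remaining implications, let $K_N=\{a:0\le a\le1,\ \|a\|_{1,\om}\le N\}$. We claim that (P) follows from an estimate
\begin{equation}\label{gain}
\bar\rho_{1,\om}(K_N)\le CN^\theta\qquad(N\ge1)
\end{equation}
with $0<\theta<1$. Let $N_m$ be the supremum of the norms of max-times products of $m$ elements of $K_N$. These products lie in $K_{N_m}$, so $\bar\rho_{1,\om}(K_N)^m\le CN_m^\theta$. Taking $m$-th roots and letting $m\to\infty$ shows that $\bar\rho_{1,\om}(K_N)\le1$ for all $N$.

If some $B_t$ were infinite, we could choose $y_i\in B_t$ inductively so that $\{e,y_1\}\cdots\{e,y_n\}$ has $2^n$ elements for every $n$. This would give $\bar\rho_{1,\om}(K_{1+t})\ge2$, so $B_t$ is finite. The functions $1_{B_tx}/\max\{1,\om(x)/t\}$ therefore lie in $K_N$ with $N=t^2|B_t|$. The bound $\bar\rho_{1,\om}(K_N)\le1$, applied to their products, is (P). This proves the claim.

If $\bar r_{1,\om}(K)\le\|K\|_*$ for all bounded $K$, then \eqref{T2} gives \eqref{gain} with $\theta=7/8$. This completes (i).

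To prove (ii), put $\beta=c/(4-c)$, so that $\beta<1/7$ and $(1+\beta)c/4=\beta$. Let $n=\lceil N^\beta\rceil$ and $N'=2nN\le4N^{1+\beta}$. Given $a_1,\dots,a_{2n}\in K_N$, their pointwise maximum $a$ belongs to $K_{N'}$. Apply Proposition~\ref{transfer} to $K_{N'}$, with $\sigma=1$ and $\kappa=(N')^{7/4}$. Each $g\in L$ has $\|g\|_{1,\om}\le(N')^{1/4}$, so Lemma~\ref{resolvent}, with $f=g/4$ and $R=2$, gives
$$
\|g^{*n}\|_{1,\om}\le3\cdot4^n\,h\big((N')^{1/4}\big)\le C4^ne^{2n}.
$$
By \eqref{T1},
$$
\|a_1\odot\dots\odot a_{2n}\|_{1,\om}\le\|a^{\odot2n}\|_{1,\om}\le C\big(8e^2(N')^{7/4}\big)^n.
$$
By submultiplicativity, the same bound holds for $\bar\rho_{1,\om}(K_N)^{2n}$. This is \eqref{gain} with $\theta=7(1+\beta)/8<1$.
\end{proof}

\section{Applications to particular groups and weights}\label{S:Examples}

When $G$ is finitely generated, we fix a finite symmetric generating set $U\ni e$ and write $\tau$ for the word length. We first verify (P) for radial weights which dominate the growth of the group.

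\begin{cor}\label{radial}
Let $\vp:[0,\infty)\to[0,\infty)$ be concave, increasing and unbounded, with $\vp(0)=0$ and $\vp(n)=o(n)$. Suppose that $\log|U^n|\le C_0\vp(n)$ for all $n$, and let $\om=e^{\vp\circ\tau}$. Then $\ell^p(G,\om)$ admits norm-controlled inversion in $C^*_r(G)$ for $p=1$ and for every subcritical $p$.
\end{cor}

\begin{proof}
By Theorems~\ref{beurling} and~\ref{main}, it suffices to prove (P). Fix $t\ge1$ and $0<\eps<1$, and write $B_t=U^k$. Put $u_0=1+\log t$. Given $u_j$, choose an integer $b_j\ge u_j$ with $\vp\big(b_j(k+\vp^{-1}(u_j))\big)\le\eps b_j$, and put $u_{j+1}=b_j/\eps$. Let $J=\lceil1/\eps\rceil$ and $\Lambda=u_J$. Given $x_1,\dots,x_n$, write
\begin{gather*}
E=B_tx_1\cdots B_tx_n,\qquad v_i=\log\om(x_i),\\
S=\sum_i\big(\min\{v_i,\Lambda\}-\min\{v_i,\log t\}\big)\ge0 .
\end{gather*}
Below, $O(1)$ denotes quantities bounded independently of $n$ and the $x_i$.

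We first bound $\om$ on $E$. By concavity, $\Delta(m,m')=\vp(m)+\vp(m')-\vp(m+m')$ is nondecreasing in each variable. It is unbounded, since $\Delta\le A$ would give $\vp(2^im)-A\ge2^i(\vp(m)-A)$ for all $i$ and $m$, contrary to the assumptions on $\vp$. Choose $m_0$ with $\Delta(m_0,m_0)\ge\Lambda$. Separating the indices with $\tau(x_i)\ge m_0$ from the others, we obtain
\begin{align*}
\max_E\log\om&\le\vp\big((k+m_0)n\big)+\Lambda+\sum_i(v_i-\Lambda)_+\\
&\le\eps n+O(1)+\sum_i(v_i-\log t)_+-S.
\end{align*}
It remains to show that $\log|E|\le S+C_2\eps n+O(1)$, with $C_2$ independent of $\eps$.

This is clear if $S\ge n\log|B_t|$. Otherwise $\sum_i\min\{v_i,\Lambda\}\le C_1n$, where $C_1=\log(t|B_t|)$. So there is $j<J$ for which the sum of the $v_i$ lying in $(u_j,u_{j+1}]$ is at most $\eps C_1n$. Cut the product $E$ into blocks of $b_j$ factors $B_tx_i$, with possibly one shorter block. At most $C_1n/u_{j+1}=\eps C_1n/b_j$ blocks involve some $v_i>u_{j+1}$. These blocks, and the short one, have at most $|B_t|^{b_j}$ elements each. Any other block lies in a ball whose cardinality has logarithm at most $C_0(\eps b_j+\sum v_i)$, the sum being over the indices of the block with $v_i>u_j$. Hence
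\[
\log|E|\le(\eps C_1n+b_j)\log|B_t|+C_0(1+C_1)\eps n.\qedhere
\]
\end{proof}

\begin{exm}
Let $G$ have polynomial growth, let $C,\gamma>0$, and let $\vp$ be as above with $\vp(n)=Cn/\log^\gamma(1+n)$ for large $n$. As noted in \cite[Remark 3.6]{SS}, the method of modified differential norms does not reach these weights. The function $u=e^{\vp(2\tau)-2\vp(\tau)}$ satisfies the first inequality in \eqref{SS}, by the monotonicity of $\Delta$, and $\om u\ge1$. Moreover $u\in\ell^1(G)$, because $2\vp(n)-\vp(2n)$ has order $n/\log^{\gamma+1}n$. By Remark~\ref{scope} every exponent is admissible. So $\ell^p(G,\om)$ admits norm-controlled inversion for all $0<p<\infty$.
\end{exm}

We turn to obstructions. Relations between random walks and spectral radii in weighted group algebras have been studied in \cite{ALSW}. Let $(X_i)_{i\ge1}$ be a stationary sequence of random elements of a countable subgroup of $G$, put $W_n=X_1\cdots X_n$, and let $H$ denote Shannon entropy. We say that $(G,\om)$ has {\it vanishing entropy and drift} if, for every such sequence,
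$$
H(X_1)+\E\log\om(X_1)<\infty\quad\Longrightarrow\quad H(W_n)+\E\log\om(W_n)=o(n).
$$

\begin{cor}\label{entropy}
If $\ell^p(G,\om)$ is inverse-closed in $C^*_r(G)$ for some admissible $p$, then $(G,\om)$ has vanishing entropy and drift.
\end{cor}

\begin{proof}
Let $\mu_n$ be the law of $W_n$. For a finite set $F$, let $a=1$ on $F$ and $a=\mu_1/\om$ elsewhere. Since $a^{\odot n}(W_n)\ge\prod_{i\le n}a(X_i)$, Jensen's inequality gives
$$
H(W_n)+\E\log\om(W_n)+n\E\log a(X_1)\le\E\log\frac{(a^{\odot n}\om)(W_n)}{\mu_n(W_n)}\le\log\|a^{\odot n}\|_{1,\om}.
$$
By Theorem~\ref{main} and Lemma~\ref{M}, the right side is at most $o(n)$. Finally, $\E\log a(X_1)\to0$ as $F$ exhausts the support of $\mu_1$.
\end{proof}

\begin{exm}
Let $G$ be the first Grigorchuk group, let $\alpha_0\approx0.7674$ be its growth exponent, and let $\om=e^{C\tau^\alpha}$ with $C>0$ and $0<\alpha<1$. Bartholdi \cite{Bartholdi} proved that $\log|U^n|=O(n^{\alpha_0})$. Erschler and Zheng \cite{EZ} constructed, for every $\alpha<\alpha_0$, a random walk with finite entropy, finite $\alpha$-moment and nontrivial Poisson boundary. For this walk $\lim H(W_n)/n>0$, by \cite{KV}. So $\ell^1(G,\om)$ admits norm-controlled inversion if $\alpha\ge\alpha_0$, and is not even inverse-closed if $\alpha<\alpha_0$. In particular, the exponent in \cite[Corollary 4.2(iv)]{SS} cannot be lowered.
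\end{exm}

For finitely generated groups, the next corollary extends Omland's theorem to weights of nearly polynomial size. The choice of the elements $g_k$ is a quantitative form of the switching argument of Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV}.

\begin{cor}\label{slow}
Let $G$ be finitely generated and $0<p\le1$. Suppose that, for some $C,\eps>0$ and all but finitely many $x\in G$,
$$
\log\om(x)\le\frac{C\log\tau(x)}{(\log\log\tau(x))^{1+\eps}}.
$$
Then $\ell^p(G,\om)$ is inverse-closed in $C^*_r(G)$ if and only if $G$ is virtually nilpotent.
\end{cor}

\begin{proof}
The weight satisfies the Gelfand--Raikov--Shilov condition. So if $G$ is virtually nilpotent, the case $p=1$ follows from \cite{Losert,FGL}, and the case $p<1$ then follows from Theorem~\ref{main}.

Otherwise $G$ has an infinite quotient $Q$ in which the centralizer of every nontrivial element has infinite index \cite{McLain}. Let $A_0\subset Q$ have two elements. We construct sets $A_{k+1}=A_kg_kA_k$ with $|A_k|=2^{2^k}$. The elements $g$ for which $|A_kgA_k|<|A_k|^2$ lie in at most $|A_k|^4$ cosets of such centralizers. The lazy simple random walk on an infinite connected regular graph has $m$-step transition probabilities $O(m^{-1/2})$, with a constant depending only on the degree \cite{Woess}. Applying this to the Schreier graphs of the centralizers, we find $g_k$ outside all these cosets with word length $O(|A_k|^8)$.

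Lift $A_0$ and the $g_k$ to $G$, preserving lengths. Then $\log\om(g_k)=O(2^kk^{-1-\eps})$. Let $F=A_0\cup\{g_0,\dots,g_{m-1}\}$, and let $a$ be the pointwise supremum of $1_F$ and the functions $2^{-k}\om(g_k)^{-1}\delta_{g_k}$. Then $a\in\ell^1(G,\om)$ and $\|a\|_\infty=1$. The elements of $A_k$ are represented by words of length $n=2^{k+1}-1$, with $2^k$ letters from $A_0$ and $2^{k-1-i}$ letters $g_i$ for each $i<k$. Hence
$$
\log\|a^{\odot n}\|_{1,\om}\ge2^k\Big(\log2-\sum_{i\ge m}2^{-1-i}\big(i\log2+\log\om(g_i)\big)\Big).
$$
For large $m$ the bracket is positive. Then $\rho_{1,\om}(\{a\})>1$, so (M) fails and Theorem~\ref{main}(i) applies.
\end{proof}

It is natural to ask whether (M) can be replaced by the vanishing of entropy and drift. It cannot.

\begin{prop}\label{example}
There are a countable locally finite group $G$ and a weight $\om$ such that $(G,\om)$ has vanishing entropy and drift, but $\ell^p(G,\om)$ is not inverse-closed in $C^*_r(G)$ for any admissible $p$.
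\end{prop}

The construction is independent of the rest of the paper and is given in the Appendix.

\section{Appendix}

We prove Proposition~\ref{example}. Let $G_0$ be a finite group with $|G_0|\ge2e^7$. For integers $N_j\ge2$, to be chosen below, let
$$
G_{j+1}=G_j^{\{0,\dots,N_j\}}\rtimes\operatorname{Sym}\{0,\dots,N_j\}.
$$
Identify $G_j$ with the factor of index $0$, and let $G=\bigcup_jG_j$. We say that $g=((g_i),\pi)\in G_{j+1}$ {\it touches} an index $i\ge1$ if $g_i\ne e$ or $\pi(i)\ne i$. The number $s_j(g)$ of touched indices is symmetric and subadditive, and it vanishes exactly on $G_j$.

Put $T_0=1$, $T_{j+1}=N_jT_j$ and $c_j=2^{-j}T_j$. Define $l=0$ on $G_0$ and
$$
l(g)=\min\{c_js_j(g),c_{j+1}\},\qquad g\in G_{j+1}\setminus G_j .
$$
Then $l\le c_j$ on $G_j$ and $l\ge c_j$ outside $G_j$. It follows by induction on $j$ that $l$ is subadditive, so $\om=e^l$ is a weight.

For $j\ge1$, the group $G_j$ and the number $c_j$ are known before $N_j$ is chosen. Put
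\begin{gather*}
\Lambda_j=j\lceil c_j+\log|G_j|\rceil,\qquad u_{j,0}=j,\\
n_{j,i}=\lceil\Lambda_ju_{j,i}e^{u_{j,i}}\rceil,\qquad u_{j,i+1}=jn_{j,i}.
\end{gather*}
We take $N_0=2$, and for $j\ge1$ we take $N_j$ so large that $c_{j+1}>u_{j,\Lambda_j}$.

\medskip
{\it Condition {\rm(M)} fails.} Let $\sigma_{j,i}\in G_{j+1}$ be the transposition $(0\ i)$, where $1\le i\le N_j$. Define $a=1/2$ on $G_0$, $a(\sigma_{j,i})=e^{-c_j-j}/N_j$, and $a=0$ elsewhere. Then $a\le1/2$, and $a\in\ell^1(G,\om)$ because $l(\sigma_{j,i})=c_j$.

Write $N=N_j$ and consider the products $b_1\sigma_{j,i_1}\cdots b_N\sigma_{j,i_N}$, where $b_k\in G_j$ and $(i_1,\dots,i_N)$ is an ordering of $\{1,\dots,N\}$. They are all distinct. Indeed, the permutation part maps $0$ to $i_N$, and so determines the ordering recursively. The elements $b_1,\dots,b_N$ are then the coordinates with indices $0,i_1,\dots,i_{N-1}$. Hence $Z_j=\sum_{x\in G_j}\widehat a(x)$ satisfies
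$$
Z_{j+1}\ge N!\,\big(Z_je^{-c_j-j}/N\big)^N\ge\big(Z_je^{-c_j-j-1}\big)^N .
$$
Since $T_j\ge2^j$, this gives
$$
\frac{\log Z_{j+1}}{T_{j+1}}\ge\frac{\log Z_j}{T_j}-\frac{j+2}{2^j}.
$$
As $\log Z_0\ge7$ and $\sum_{j\ge0}(j+2)2^{-j}=6$, we get $\log Z_j\ge T_j$. Thus $\widehat a\notin\ell^1(G)$, and Theorem~\ref{main}(i) excludes inverse-closedness.

\medskip
{\it Entropy and drift vanish.} Let $(X_i)$ be stationary with marginal law $\mu$, put $I(x)=l(x)-\log\mu(x)$, and assume that $A=\E I(X_1)<\infty$. The sequences $H(W_n)$ and $\E l(W_n)$ are subadditive, so it suffices to estimate them along one sequence of times.

For each $j\ge1$ there is $i<\Lambda_j$ such that $u=u_{j,i}$ and $u'=u_{j,i+1}$ satisfy
$$
\E\big[I(X_1);\,u<I(X_1)\le u'\big]\le A/\Lambda_j .
$$
Let $n=n_{j,i}$, and let $\Omega$ be the event that $I(X_1),\dots,I(X_n)\le u'$. By Markov's inequality, $\Prob(\Omega^c)\le nA/u'=A/j$. Since $u'<c_{j+1}$, on $\Omega$ all of $X_1,\dots,X_n$ lie in $G_{j+1}$ and satisfy $s_j\le l\le I$. Let $R$ be the set of indices which they touch. At most $e^u$ elements have $I\le u$, so
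\begin{equation}\label{R}
\E\big[|R|+1;\,\Omega\big]\le1+ue^u+nA/\Lambda_j\le(2+A)n/\Lambda_j .
\end{equation}

On $\Omega$ we have $l(W_n)\le c_j|R|$. Therefore
$$
\frac{\E l(W_n)}n\le\frac{2+A}j+\max_{m\le n}\E\big[l(X_m);\,\Omega^c\big].
$$
The right side tends to $0$ as $j\to\infty$, by uniform integrability.

For the entropy, fix $k$. Let $Y_m=e$ if $X_m\in G_k$, and $Y_m=X_m$ otherwise. For large $j$, the vector $(Y_1,\dots,Y_n)$ determines whether $\Omega$ occurs. On $\Omega$ it also determines $R$ and the permutation part of $W_n\in G_{j+1}$. Given this vector, $W_n$ thus takes at most $|G_j|^{|R|+1}$ values on $\Omega$, and at most $|G_k|^n$ values in any case. By \eqref{R},
$$
\frac{H(W_n)}n\le H(Y_1)+\frac{2+A}j+\frac Aj\log|G_k| .
$$
Let $j\to\infty$ and then $k\to\infty$. Since $H(X_1)<\infty$, we have $H(Y_1)\to0$, which proves Proposition~\ref{example}.

\end{document}
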